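\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,theorem,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{rmk}[thm]{Remark}}
\newcommand{\qed}{\hfill\rule{.07in}{.1in}\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Central limit theorems for shrinking targets from pair correlations.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_n$ be nested balls about a point $p$ of a dynamical system $(T,X,\mu)$, with $\mu(B_n)\to0$ and $E_n=\sum_{k\le n}\mu(B_k)\to\infty$. We prove self-norming central limit theorems (CLT) for $\sum_{k\le n}1_{B_k}\circ T^k$ from exponential decay of pair correlations, with no assumption of multiple mixing. For every exponentially mixing $C^{1+\alpha}$ diffeomorphism preserving a smooth measure, the CLT holds at every centre and for every such sequence of balls. We also remove the short return, Borel--Cantelli and (SP) hypotheses from the CLT of Haydn, Nicol, Vaienti and Zhang. For a Lipschitz map of a compact planar set with any non-atomic exponentially mixing measure, the CLT holds at almost every centre if $E_n$ is slowly varying, and in particular if $\mu(B_n)=1/n$. The same is true in higher dimensions under a thin annulus condition. Conversely, for every sequence $\mu(B_n)$ for which $E_n$ is not slowly varying, we construct an exponentially mixing measure of the doubling map for which the CLT fails at a centre without short returns.
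\end{abstract}

\section{Introduction}

Let $(T,X,\mu)$ be a probability preserving system on a metric space and let $B_n=B(p,r_n)$ be nested balls whose measures tend to zero. Put
\[
S_n=\sum_{k=1}^n1_{B_k}\circ T^k,\qquad E_n=\sum_{k=1}^n\mu(B_k),\qquad a_n^2=\int(S_n-E_n)^2\,d\mu .
\]
We ask when $(S_n-E_n)/a_n\to N(0,1)$ in distribution. A necessary condition is $E_n\to\infty$, since otherwise $S_n$ has a finite integer-valued limit.

Haydn, Nicol, Vaienti and Zhang \cite[Theorem 3.1]{HNVZ} proved this CLT in the critical case $\mu(B_n)=1/n$ for maps whose transfer operator contracts exponentially in the Lipschitz norm. They assume in addition either a short return estimate, Assumption~(C), together with the strong Borel--Cantelli property, or a covariance bound called (SP). Their hypothesis on the transfer operator excludes invertible maps, and they ask whether the CLT holds for Anosov and non-uniformly hyperbolic diffeomorphisms.

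For expanding maps with a spectral gap in a norm in which the targets are uniformly bounded, much is known: see Conze and Raugi \cite{CR}, Haydn, Nicol, T\"or\"ok and Vaienti \cite{HNTV}, and the Berry--Esseen theorems of Dolgopyat and Hafouta \cite{DH}. For invertible maps the closest results are the almost sure invariance principles of Chen, Yang and Zhang \cite{CYZ}, for two-dimensional hyperbolic maps with singularities, and of Rodriguez Sponheimer \cite{RS}, for Gibbs measures of Axiom~A systems. Both need the variance to grow like a power of $n$, so neither reaches the critical case.

A related line of work concerns a fixed regular observable. Bj\"orklund and Gorodnik \cite{BG} derive the CLT from exponential mixing of all orders. As reported in \cite{MO}, Bassols Cornudella and Castro have shown that exponential decay of pair correlations does not imply this CLT in general, while Castro has shown that it does for SRB measures.

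We assume decay of pair correlations only. Our most complete result is Theorem~\ref{smooth}: if a $C^{1+\alpha}$ diffeomorphism is exponentially mixing for a smooth measure, then the CLT holds at \emph{every} centre as soon as $E_n\to\infty$. Theorem~\ref{expanding} gives the CLT of \cite{HNVZ} without Assumption~(C), the Borel--Cantelli hypothesis or (SP). Theorem~\ref{typical} treats Lipschitz maps with an arbitrary exponentially mixing measure, at almost every centre, when $E_n$ is slowly varying. It covers the critical case for H\'enon maps, and it applies even to systems for which the CLT for Lipschitz observables is false. All three results come from Theorem~\ref{main}. Theorem~\ref{sharp} shows that slow variation is exactly the condition on the sequence $\mu(B_n)$ under which the general hypotheses of that theorem force a CLT.

Pair correlations decouple two blocks of time only if their distance is a large multiple of their lengths. Two observations make this sufficient. First, an induction on scales yields fourth moment bounds of the right order. Second, hit counts at times of order $n$ hardly change under a shift by $o(n)$, and averaging over such shifts decouples them from much earlier times.

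Section 2 contains the hypotheses and the moment estimates, and Section 3 the general CLT. The applications are in Section 4 and the counterexamples in Section 5. After a short discussion, the Appendices supply the geometric estimates used in the applications.

\section{The setup.}

Throughout, $(X,d)$ is a separable metric space and $\mu$ is a $T$-invariant Borel probability measure. Balls are closed. We write $\|\phi\|=\sup|\phi|+\mathrm{Lip}(\phi)$, $\E F=\int F\,d\mu$ and $\Cov(F,G)=\E(FG)-\E F\,\E G$. Intervals of time are intervals of integers. The letters $C,c$ denote positive constants which may change from line to line. We assume one of the following, with $0<\theta<1$.
\begin{itemize}
\item[(M)] $T$ is Lipschitz, and $|\Cov(\phi,\phi'\circ T^n)|\le C\theta^n\|\phi\|\,\|\phi'\|$ for all Lipschitz $\phi,\phi'$.
\item[(P)] The transfer operator $P$ of $(T,\mu)$ satisfies $\|P^n\phi\|\le C\theta^n\|\phi\|$ for all Lipschitz $\phi$ with $\E\phi=0$.
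\end{itemize}
Condition (P) is that of \cite{HNVZ}. Under (P) we take $X$ to be the support of $\mu$, and $T$ need not be continuous.

We say that $p$ has \emph{thin annuli} if there is $\beta\in(0,1]$ such that
\begin{equation}\tag{A}
\mu\{x:|d(x,p)-r|\le e^{-t}\}\le Ce^{-ct^\beta}\qquad\text{for all }r,t\ge0 .
\end{equation}
The usual power law condition is the case $\beta=1$.

It is convenient to allow functions other than indicators. A \emph{sequence of targets} is a non-increasing sequence of measurable functions $f_n:X\to[0,1]$ with
\[
m_n:=\E f_n\to0,\qquad E_n:=\sum_{k\le n}m_k\to\infty,\qquad \E f_n^2\sim m_n .
\]
We put $W_I=\sum_{k\in I}(f_k\circ T^k-m_k)$, $W_n=W_{[1,n]}$ and $a_n^2=\E W_n^2$. The regularity we require is:
\begin{itemize}
\item[(R)] There is $\beta\in(0,1]$ such that for all $n$ and $t\ge0$ some $\phi$ satisfies $f_n\le\phi\le1$, $\|\phi\|\le Ce^t$ and $\E(\phi-f_n)\le Ce^{-ct^\beta}$.
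\end{itemize}
For $f_n=1_{B(p,r_n)}$, (A) implies (R): take $\phi(x)=\min\{1,(1-e^t(d(x,p)-r_n))_+\}$.

\begin{rmk}\label{approx}
In \cite{HNVZ}, where $\mu(B_n)=1/n$, the standing assumption is that there are non-increasing functions $\tilde\phi_n\ge0$ with $\|\tilde\phi_n-1_{B_n}\|_1\le n^{-3}$ and $\|\tilde\phi_n\|\le Cn^k$. Then $f_n=\min(\tilde\phi_n,1)$ is a sequence of targets. It satisfies (R) with $\beta=1$: take $\phi=f_j$ with $j=\min(n,\lfloor e^{t/k}\rfloor)$. Since $\sum\|f_n-1_{B_n}\|_2<\infty$, a CLT for $W_n$ with $a_n\to\infty$ gives one for $S_n$.
\end{rmk}

\subsection{Decorrelation of two blocks}

A \emph{word} on an interval $I$ is a product $\prod_{k\in I}h_k\circ T^k$ in which each $h_k$ has one of the forms $1$, $f_n$, $f_nf_{n'}$ or $e^{\ii\tau f_n}$ with $\tau\in[-1,1]$. Thus $e^{\ii\tau W_I}$ is a unimodular multiple of a word. If $J,J'\subset I$, then $W_JW_{J'}$ is a combination of words on $I$ whose coefficients have total modulus at most $4|I|^2$.

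\begin{lemma}\label{blocks}
Assume (R), and (M) or (P). There are an integer $K\ge1$ and a function $\psi(g)=Ce^{-cg^\beta}$ such that $|\Cov(F,G)|\le\psi(g)$ whenever $F,G$ are words on intervals of length at most $a$ at distance $g\ge Ka$. If $a=1$ this holds for all $g\ge0$.
\end{lemma}

\pf Replace each $f_n$ by the function given by (R) with $t=\eps g$. All factors are bounded by $1$, so the covariance changes by $O(ae^{-c(\eps g)^\beta})$. The factors now have norm at most $R=Ce^{\eps g}$.

Under (M), with $L\ge1$ a Lipschitz constant of $T$, we have $\|\prod_{k=0}^{a-1}h_k\circ T^k\|\le aL^aR$. Under (P) we have $\|h_kP\phi\|\le C\|\phi\|+R$ when $|\phi|\le1$. By induction, $\|P^{a-1}\prod_{k=0}^{a-1}h_k\circ T^k\|\le C^aR$. In both cases the new covariance is at most $CR^2\Lambda^a\theta^g$ for a constant $\Lambda$. Take $\eps$ small and $K$ large. For the last assertion, enlarge $C$. \qed

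\subsection{Clusters of returns and Assumption (Q)}

Let $\ell_n=K_1\lceil(1+\log(1/m_n))^{1/\beta}\rceil$, where the integer $K_1\ge K$ is so large that
\begin{equation}\label{tail}
\psi(g)\le Cm_n^2g^{-10}\qquad\text{for }g\ge\ell_n .
\end{equation}
The product $\ell_nm_n$ is bounded, and it tends to zero with $m_n$. Put $N_{n,s}=\sum_{k=0}^{s-1}f_n\circ T^k$.

\medskip
\noindent{\bf Assumption (Q):} $\E N_{n,\ell_n}^4\le C\ell_nm_n$ for all $n$.
\medskip

This bounds the size of clusters of hits, but does not ask that short returns be rare. The function $s\mapsto\E N_{n,s}^4$ is superadditive and its fourth root is subadditive. Hence (Q) is unchanged if $\ell_n$ is replaced by a comparable sequence, and it implies
\begin{equation}\label{short}
\E N_{n,s}^4\le Csm_n\qquad(s\le2\ell_n).
\end{equation}
Singling out the earliest of four times gives
\begin{equation}\label{palm}
\E N_{n,s}^4\le4s\,\E(f_nN_{n,s}^3).
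\end{equation}
So (Q) holds for balls if, for some $\eta>0$, $\mu(B_n\cap T^{-k}B_n)\le C\mu(B_n)^{1+\eta}$ for $1\le k<\ell_n$. This is the estimate in Assumption~(C) of \cite{HNVZ}.

For the rest of this section we assume (R), (Q), and (M) or (P). The constants below depend only on the constants in these hypotheses. The upper bounds use neither $m_n\to0$ nor $E_n\to\infty$.

\subsection{Second moments}

\begin{lemma}\label{var}
For intervals $I,J$ we have $\E W_I^2\le C\sum_{k\in I}m_k$, and $|\E W_IW_J|\le C$ if $I\cap J=\emptyset$. Moreover
\begin{equation}\label{an}
a_n^2=\sum_{k=1}^n\Big(\E f_k^2+2\sum_{\substack{0<j<\ell_k\\ k+j\le n}}\E(f_k\,f_{k+j}\circ T^j)+O(\ell_km_k^2)\Big).
\end{equation}
In particular $(1-o(1))E_n\le a_n^2\le CE_n$.
\end{lemma}

\pf Since $x^2\le x+x^4$ for $x\ge0$, \eqref{short} gives $\ell_n\E(f_nN_{n,\ell_n})\le\E N_{n,2\ell_n}^2\le C\ell_nm_n$. Thus
\begin{equation}\label{first}
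\E(f_nN_{n,\ell_n})\le Cm_n .
\end{equation}
Expand the square. The covariances between time $k$ and the times $k+j$, $j\ge\ell_k$, have total modulus $O(m_k^2)$ by \eqref{tail}. The products of means with $0\le j<\ell_k$ add up to at most $\ell_km_k^2$. This proves \eqref{an} and its analogue for $W_I$. The upper bound follows from \eqref{first} and $f_{k+j}\le f_k$, and the lower bound from positivity. For disjoint intervals, $|\E W_IW_J|\le\sum_gg\psi(g)$. \qed

\begin{lemma}\label{shift}
If $I\subset[n,\infty)$ is an interval and $h\ge0$, then
\[
\|W_I\circ T^h-W_I\|_2^2\le C(h+|I|m_n)m_n .
\]
\end{lemma}

\pf Let $F_k=f_k$ for $k\in I$ and $F_k=0$ otherwise, and let $g_k=F_{k-h}-F_k$. The function to be estimated is $\sum g_k\circ T^k$, and it has mean zero. By monotonicity, $|g_k|\le f_n$ and $\sum_k|g_k|\le h\sum_k|F_{k-1}-F_k|\le2hf_n$. Hence, by \eqref{first},
\[
\sum_k\sum_{0\le j<\ell_n}|\Cov(g_k,g_{k+j}\circ T^j)|\le2h\big(\E(f_nN_{n,\ell_n})+\ell_nm_n^2\big)\le Chm_n .
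\]
At most $2|I|$ of the $g_k$ are non-zero, so by \eqref{tail} the terms with $j\ge\ell_n$ contribute $O(|I|m_n^2)$. \qed

\subsection{Fourth moments}

The next proof deduces a linear estimate from a bilinear one by induction on scales. This idea comes from Fourier restriction theory; compare \cite{BGu}.

\begin{lemma}\label{four}
Let $I\subset[n,\infty)$ be an interval and $v=|I|m_n$. Then
\[
\E W_I^4\le C(v+v^2),\qquad\E|W_I|^3\le C(v+v^{3/2}).
\]
\end{lemma}

\pf The second bound follows from the first, Lemma~\ref{var} and the Cauchy--Schwarz inequality. For $|I|\le\ell_n$ the first follows from \eqref{short}. Put $s_j=2^j\ell_n$ and $v_j=s_jm_n$, and let $u_j$ be the supremum of $\|W_I\|_4$ over intervals $I\subset[n,\infty)$ with $|I|\le s_j$. We claim that
\begin{equation}\label{rec}
u_j\le2^{1/4}u_{j-1}+u_{j-i}+C(2^iv_j)^{1/2}\qquad(1\le i\le j).
\end{equation}
Split an interval of length at most $s_j$ into consecutive intervals $I_1,I_0,I_2$ with $|I_1|,|I_2|\le s_{j-1}$ and $|I_0|\le s_{j-i}$, where $|I_0|=s_{j-i}$ unless $I_2$ is empty. Cut $I_1$ and $I_2$ into $O(2^i)$ pieces of length at most $s_{j-i}/K$. For pieces $J\subset I_1$ and $J'\subset I_2$, Lemmas~\ref{blocks} and~\ref{var} and \eqref{tail} give
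\[
\E W_J^2W_{J'}^2\le Cv_{j-i}^2+16s_{j-i}^4\psi(s_{j-i})\le Cv_{j-i}^2 .
\]
Therefore $b:=\|W_{I_1}W_{I_2}\|_2\le C4^iv_{j-i}=C2^iv_j$. Now
\[
\|W_{I_1}+W_{I_2}\|_4^2\le\|W_{I_1}^2+W_{I_2}^2\|_2+2b\le(2u_{j-1}^4+2b^2)^{1/2}+2b\le\sqrt2\,u_{j-1}^2+4b,
\]
and \eqref{rec} follows.

Let $j_*\ge0$ be the first index with $v_{j_*}\ge1$, so that $v_{j_*}\le C$. Put $D_j=\max_{k\le j}u_kv_k^{-1/4}$. We know that $D_0\le C$. For $1\le j\le j_*$, take $i=\min\{j,1+\lfloor(j_*-j)/4\rfloor\}$ in \eqref{rec}. This gives
\[
D_j\le\big(1+2^{-j/4}+2^{-(j_*-j)/16}\big)D_{j-1}+C2^{-(j_*-j)/8}.
\]
The error terms have bounded sums, so $D_{j_*}\le C$.

Since $u_j\le2u_{j-1}$, the ratio $u_jv_j^{-1/2}$ is bounded for $j_*\le j\le j_*+6$. For larger $j$, \eqref{rec} with $i=6$ gives
\[
u_jv_j^{-1/2}\le\big(2^{-1/4}+\tfrac18\big)\max_{j_*\le k<j}u_kv_k^{-1/2}+C .
\]
As $2^{-1/4}+\frac18<1$, the ratio stays bounded. \qed

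\section{Decay in Lipschitz versus Lipschitz}

\begin{thm}\label{main}
Assume (M) or (P), and let $(f_n)$ be a sequence of targets satisfying (R) and (Q). Suppose that one of the following holds.
\begin{itemize}
\item[(SV)] $nm_n=o(E_n)$.
\item[(AI)] For every $\delta>0$, $\Cov(e^{\ii\tau W_n},e^{\ii\tau W_I})\to0$ as $n\to\infty$ and $\tau\to0$, uniformly over intervals $I\subset[(1+\delta)n,2n]$.
\end{itemize}
Then $(1-o(1))E_n\le a_n^2\le CE_n$, and $W_n/a_n\to N(0,1)$ in distribution.
\end{thm}

Since $m_n$ is monotone, (SV) is equivalent to $E_{2n}/E_n\to1$, that is, to slow variation of $E_n$. It holds for every divergent series with $m_n=O(1/n)$, and also for $m_n=(\log n)^A/n$ with any $A>0$.

\medskip
\pf The variance bounds are in Lemma~\ref{var}. The main step towards the CLT is the following lemma, which takes the place of a triple correlation estimate.

\begin{lemma}\label{scales}
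Given $A>1$ and $\eps>0$, there is $\kappa>0$ such that for all large $n$, all $s\le\kappa n$, all $|\tau|\le1$ and all intervals $I,J\subset[n,An]$,
\[
|\Cov(e^{\ii\tau W_s},W_IW_J)|\le\eps\,nm_n+n^{-1}.
\]
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{scales}.}
Let $\eta=1/(2K(K+2))$ and $\kappa\le1/(2K)$. Cutting $I$ and $J$ into a bounded number of pieces, we may assume $|I|,|J|\le\eta n$, provided we obtain $O(n^{-2})$ in place of $n^{-1}$. Write $U=e^{\ii\tau W_s}$ and $V=W_IW_J$.

Suppose that the distance from $I$ to $J$ is less than $K\eta n$. Then $I\cup J$ lies in an interval of length at most $n/(2K)$ whose distance from $[1,s]$ is at least $n/2$. Lemma~\ref{blocks} gives $|\Cov(U,V)|\le Cn^2\psi(n/2)$.

Otherwise Lemma~\ref{blocks} applies to $W_I^2$ and $W_J^2$, and gives $\|V\|_2\le Cnm_n+n^{-2}$. Let $H=\lceil\sqrt\kappa\,n\rceil$. By Lemmas~\ref{var} and~\ref{shift},
\[
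\|V\circ T^h-V\|_1\le C(\kappa^{1/4}+m_n^{1/2})\,nm_n\qquad(0\le h<H).
\]
Put $U_H=H^{-1}\sum_{h=0}^{H-1}U\circ T^h$. Lemma~\ref{blocks} applies to $U\circ T^h$ and $\overline U\circ T^{h'}$ when $|h-h'|\ge(K+1)s$. Hence $\|U_H-\E U\|_2^2\le C(s+1)/H\le C\sqrt\kappa$ for large $n$. By invariance of $\mu$,
\[
\Cov(U,V)=\Cov(U_H,V)+\frac1H\sum_{h=0}^{H-1}\Cov(U\circ T^h,V\circ T^h-V).
\]
The modulus of the right side is at most $C(\kappa^{1/4}+m_n^{1/2})nm_n+Cn^{-2}$. Take $\kappa$ small and recall that $m_n\to0$. \qed

We return to the theorem and use Lindeberg's telescoping method. Fix $t\in\R$, let $N$ be large, and put
\[
\tau=t/a_N,\qquad\Phi(n)=e^{\tau^2a_n^2/2}\,\E e^{\ii\tau W_n}\quad(n\le N).
\]
We must show that $\Phi(N)\to1$. Note that $\tau\to0$, and that $\tau^2E_N$ and $\max_{n\le N}\tau^2a_n^2$ are bounded.

For $0\le j\le\lceil\log_2N\rceil$ let $n_j=\min(2^j,N)$ and $Z_j=W_{n_j}$, and for $j\ge1$ let $Y_j=Z_j-Z_{j-1}$. Fix $q$ with $2^q\ge4K$. Applying Lemma~\ref{blocks} to each summand of $Y_j$, we get for $j\ge q$
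\begin{equation}\label{linear}
|\E(Y_je^{\ii\tau Z_{j-q}})|+|\E(Y_jZ_{j-q})|\le C2^{-j}.
\end{equation}
Given $\eps>0$, take $\kappa$ from Lemma~\ref{scales} with $A=2^q$, and choose $b>q$ with $2^{q-b}\le\kappa$. For $j\ge b$ put
\[
v_j=2^jm_{2^{j-b}},\qquad Q_j=Y_j^2+2Y_j(Z_{j-1}-Z_{j-q}),\qquad R_j=\sum_{j-b<i\le j}|Y_i| .
\]
Then $\E R_j^2\le C_bv_j$, and $\E R_j^3\le C_b(v_j+v_j^{3/2})$ by Lemma~\ref{four}. Taylor's formula gives
\[
e^{\ii\tau Z_j}-e^{\ii\tau Z_{j-1}}=\ii\tau Y_je^{\ii\tau Z_{j-q}}-\tfrac12\tau^2Q_je^{\ii\tau Z_{j-b}}+O(|\tau|^3R_j^3).
\]
Take expectations. The linear term is bounded by \eqref{linear}. Lemma~\ref{scales}, with $n=2^{j-q}$, lets us replace $\E(Q_je^{\ii\tau Z_{j-b}})$ by
\[
\E Q_j\,\E e^{\ii\tau Z_{j-b}}=\E Q_j\,\E e^{\ii\tau Z_{j-1}}+O(|\tau|\E R_j^3).
\]
Also $\E Q_j=a_{n_j}^2-a_{n_{j-1}}^2+O(2^{-j})$ by \eqref{linear}. Since $\tau^2v_j\le C_b$, the numbers $1-\frac12\tau^2\E Q_j$ and $\exp(-\frac12\tau^2\E Q_j)$ differ by at most $C_b(\tau^2v_j)^{3/2}$. Altogether, for $j$ larger than some $j_0$ independent of $N$,
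\begin{equation}\label{step}
|\Phi(n_j)-\Phi(n_{j-1})|\le C\eps\tau^2\,2^{j-q}m_{2^{j-q}}+C_b\big(|\tau|^3(v_j+v_j^{3/2})+|\tau|2^{-j}\big).
\end{equation}
Clearly $\Phi(n_{j_0})\to1$. By monotonicity $\sum_{2^i\le N}2^im_{2^i}\le2E_N$, and so $\sum_j\tau^2v_j\le C_b$.

Fix $\eps'>0$ and call $j$ \emph{heavy} if $\tau^2v_j>\eps'$. The sum of \eqref{step} over the other indices is at most $C\eps+C_b\sqrt{\eps'}+o(1)$. There are at most $C_b/\eps'$ heavy indices, and the smallest tends to infinity with $N$. It suffices to show that each contributes $o(1)$, for then we may let $N\to\infty$, $\eps'\to0$ and $\eps\to0$ in this order.

Under (SV) we have $\max_{n\le N}nm_n=o(E_N)$, so for large $N$ there are no heavy indices.

Assume (AI), and let $n<n'\le\min(2n,N)$ with $n\to\infty$. Fix $M$ and cut $(n,n']$ into at most $M$ intervals $I=(k,k']$ of length at most $2n/M$. Since $\tau^2nm_n\le C$, Lemmas~\ref{var} and~\ref{four} give
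\[
e^{\tau^2\E W_I^2/2}\,\E e^{\ii\tau W_I}=1+O(M^{-3/2})+o(1).
\]
Deleting from $I$ the times less than $(1+\delta)k$ changes $e^{\ii\tau W_I}$ by $O(\sqrt\delta)$ in $L^1$. Hence (AI) yields $\E e^{\ii\tau W_{k'}}=\E e^{\ii\tau W_k}\,\E e^{\ii\tau W_I}+o(1)$. By Lemma~\ref{var}, $a_{k'}^2=a_k^2+\E W_I^2+O(1)$. Thus $\Phi(k')-\Phi(k)=O(M^{-3/2})+o(1)$. Summing over the intervals and letting $M\to\infty$ shows that $\Phi(n')-\Phi(n)\to0$. \qed

\section{Applications to dynamical systems.}

In this section \emph{shrinking balls} are nested balls $B_n=B(p,r_n)$ with $\mu(B_n)\to0$ and $E_n\to\infty$.

\subsection{Maps with a contracting transfer operator}

\begin{thm}\label{expanding}
Under (P), every sequence of targets with (R) satisfies $a_n^2\asymp E_n$ and $W_n/a_n\to N(0,1)$. In particular the CLT holds for all shrinking balls about any point with thin annuli. It also holds in the setting of Remark~\ref{approx}, with no further assumption.
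\end{thm}

\pf Take $\phi$ from (R) with $t=\frac k2\log(1/\theta)$. Then $P^kf_n\le P^k\phi\le m_n+Ce^{-ck^\beta}$, so $\sum_{k<\ell_n}\|P^kf_n\|_\infty\le C$. For $G\ge0$ we have $\E(f_n\,G\circ T^k)\le\|P^kf_n\|_\infty\E G$. Ordering the four times in $N_{n,\ell_n}^4$ and using this three times gives (Q).

To check (AI), replace each $f_k$, $k\le n$, by the function $\phi_k$ from (R) with $t=\sqrt n$. This changes $e^{\ii\tau W_n}$ by $o(1)$ in $L^1$. Let $h_0=1$ and $h_k=e^{\ii\tau\phi_k}Ph_{k-1}$. Then $|h_k|\le1$ and $h_n=P^n\exp(\ii\tau\sum_{k\le n}\phi_k\circ T^k)$. The norm $\|h\|_*=\sup_{j\ge0}\|P^jh\|$ is equivalent to $\|h\|$, and $P$ does not increase it. Writing $h_k=Ph_{k-1}+(e^{\ii\tau\phi_k}-1)Ph_{k-1}$, we find
\[
\|h_k\|_*\le(1+C|\tau|)\|h_{k-1}\|_*+Ce^{\sqrt n}.
\]
So the covariance in (AI) is bounded by $Cne^{C|\tau|n+\sqrt n}\theta^{\delta n}+o(1)$, which tends to zero. Apply Theorem~\ref{main}. \qed

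\subsection{Diffeomorphisms preserving a smooth measure}

\begin{thm}\label{smooth}
Let $T$ be a $C^{1+\alpha}$ diffeomorphism of a closed Riemannian manifold, $0<\alpha\le1$. Suppose that $T$ preserves a probability measure $\mu$ with continuous positive density and satisfies (M). Then for every point $p$ and all shrinking balls about $p$,
\[
a_n^2\asymp E_n\qquad\text{and}\qquad\frac{S_n-E_n}{a_n}\to N(0,1)\quad\text{in distribution.}
\]
\end{thm}

\pf Condition (A) holds with $\beta=1$, and (Q) is Lemma~\ref{cluster} of the Appendices. It remains to check (AI).

Let $I=I_n\subset[(1+\delta)n,2n]$, $|\tau|=|\tau_n|\le1$ and $g=\min I-n$. Replace the indicators by the functions from (R) with $t=\sqrt n$. Up to $o(1)$, the covariance in (AI) is then $\Cov(F,G\circ T^g)$. Here $F$ and $G$ are bounded by $1$ and are $e^{o(n)}$-Lipschitz functions of the orbit segments $(T^kx)_{-n\le k\le0}$ and $(T^kx)_{0\le k\le n-g}$ respectively.

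Fix $\eta>0$, and fix $\eps>0$ with $e^{8\eps}\theta^\delta<1$. By Lemma~\ref{product} we may replace $F$ by a function $\tilde F$ with $\|\tilde F\|=O(e^{2\eps n})$, at cost $\eta$. Apply that lemma again, with $3\eps$ in place of $\eps$, to $\tilde F\circ T^{-g}$ and $G$. It replaces $G$ by $\tilde G$ with $\|\tilde G\|=O(e^{6\eps n})$, again at cost $\eta$. By (M), $\Cov(\tilde F,\tilde G\circ T^g)=O(e^{8\eps n}\theta^{\delta n})\to0$. Since $\eta$ is arbitrary, (AI) holds. \qed

Examples include mixing volume preserving Anosov diffeomorphisms and ergodic toral automorphisms. No hyperbolicity is assumed, and the centre may be periodic.

\subsection{Lipschitz maps with an arbitrary measure}

\begin{thm}\label{typical}
Let $X$ be a compact subset of $\R^D$ or a closed Riemannian manifold of dimension $D$. Assume (M), with $\mu$ non-atomic. The following hold for $\mu$-a.e.\ $p$.

(I) If $X\subset\R^2$, then $p$ has thin annuli.

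(II) If $p$ has thin annuli, then $a_n^2\sim E_n$ for all shrinking balls about $p$, and $a_n^2=\log n+O(1)$ when $\mu(B_n)=1/n$. If moreover $E_n$ is slowly varying, then
\[
\frac{S_n-E_n}{\sqrt{E_n}}\to N(0,1)\quad\text{in distribution.}
\]
\end{thm}

\pf Part (I) is Lemma~\ref{annuli}. For (II), take $p$ as in Lemma~\ref{returns}. Then $r_n\to0$ and $\ell_n\le C(\log(1/r_n))^{1/\beta}$ for large $n$. So that lemma gives
\[
\mu\Big(B_n\cap\bigcup_{0<k<\ell_n}T^{-k}B_n\Big)\le C\ell_n^{-3}m_n .
\]
Now (Q) follows from \eqref{palm}, and \eqref{an} gives $a_n^2=E_n+O(\sum_{k\le n}m_k\ell_k^{-2})$. The error is $o(E_n)$, and it is bounded if $m_k=1/k$. Apply Theorem~\ref{main} with (SV). \qed

For instance, the SRB measures of the Benedicks--Carleson H\'enon maps satisfy (M) by \cite{BY}. For these maps, therefore, $(S_n-\log n)/\sqrt{\log n}\to N(0,1)$ at almost every centre when $\mu(B_n)=1/n$. Part (II) also shows that $a_n^2\sim E_n$ at almost every centre in Theorem~\ref{smooth}.

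\section{Counterexamples.}

\subsection{Slow variation is necessary}

\begin{thm}\label{sharp}
Let $m_n\in(0,1)$ be non-increasing, with $m_n\to0$ and $E_n\to\infty$, and suppose that (SV) fails. Let $Tx=2x\bmod1$ on the circle and $p=\sqrt2-1$. There is an invariant probability measure $\mu$ satisfying (M), (A) with $\beta=1$, and
\begin{equation}\label{C}
\mu(B\cap T^{-k}B)\le C\mu(B)^{5/4}\quad\text{for all $k\ge1$ and all balls $B$ about $p$},
\end{equation}
with the following property. For the balls about $p$ with $\mu(B_n)=m_n$, no centring and scaling of $S_n$ converges in distribution to $N(0,1)$.
\end{thm}

By \eqref{C} these balls satisfy both Assumption~(C) and (Q). The construction inserts a dependence among three blocks at a sparse sequence of scales. It follows the idea of known counterexamples to the stationary CLT, such as \cite{BP}; compare also the examples of Bassols Cornudella and Castro mentioned in the Introduction.

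\medskip
\pf We identify invariant measures with stationary laws of binary digits $(x_i)_{i\in\mathbb Z}$. Call such a law \emph{admissible with exponent} $\eps\le1/200$ if for every $n$:
\begin{itemize}
\item[(a)] the digits in two intervals of length at most $n$ at distance at least $30n$ are independent;
\item[(b)] each cylinder of length $n$ has measure between $2^{-(1+\eps)n}$ and $2^{-(1-\eps)n}$.
\end{itemize}

\emph{Admissible laws.} Approximating Lipschitz functions by functions of finitely many digits, we see that (a) implies (M). Clearly (b) implies (A).

To prove \eqref{C}, let $B=B(p,r)$ with $r\le\frac12$, and let $t=\lceil\log_2(1/r)\rceil$. Then $B$ contains one cylinder of length $t$ and is covered by five. If $B\cap T^{-k}B\neq\emptyset$, then $c2^{-k}\le d(T^kp,p)\le2^{k+1}r$, because $p$ is badly approximable. So $k\ge t/2-C$. The set $B\cap T^{-k}B$ is covered by $25\cdot2^{\max(k-t,0)}$ cylinders of length $k+t$. For $k\le31t$ its measure is therefore at most $C2^{-(3/2-32\eps)t}$. For $k>31t$ it is at most $25\cdot2^{-2(1-\eps)t}$, by (a). Both bounds imply \eqref{C}.

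Consequently the estimates of Section 2 hold for all admissible laws with the same constants. Below, $C$ and $c$ do not depend on the law.

\emph{Preparation of one step.} Let $\nu$ be admissible with exponent $\eps<1/200$. Suppose that it is a block factor, that is, $x_i=F(\xi_i,\dots,\xi_{i+d})$ with the $\xi_i$ independent and identically distributed. Lebesgue measure is an example. Fix $c_0>0$ such that $Nm_N\ge c_0E_N$ for infinitely many $N$. Take such an $N$, large depending on $\nu$, and put $h=\lfloor N/10\rfloor$. For now, balls and expectations refer to $\nu$.

Let $\hat B_k$ be the union of the cylinders of length $\lceil10\log_2(k+1)\rceil$ which meet $B_k$. Every admissible law gives $\hat B_k\setminus B_k$ measure $O(k^{-9})$. Put
\[
\hat W=\sum_{k=1}^N\big(1_{\hat B_k}\circ T^k-\nu(\hat B_k)\big),\qquad H_z=\sum_{k=z}^{z+h-1}\big(1_{\hat B_N}\circ T^k-\nu(\hat B_N)\big)\quad(z\in\mathbb Z).
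\]
Removing the hats changes these sums by $O(1)$ in $L^4$. Lemma~\ref{four}, for a constant sequence of balls, gives $\|H_z\|_4\le C\sqrt{E_N}$. Split $\hat W$ into dyadic blocks. Apart from a number of blocks depending only on $d$, the even blocks are independent, and so are the odd ones. Hence Lemmas~\ref{var} and~\ref{four} also give $\|\hat W\|_4\le C\sqrt{E_N}$ for large $N$.

Truncate $H_z/\sqrt{E_N}$ to $[-M,M]$, subtract the mean and divide by $2M$. Call the result $b_z$. Then $|b_z|\le1$, $\E b_z=0$ and $\|2Mb_z-H_z/\sqrt{E_N}\|_2\le C/M$. Moreover $b_z$ depends only on the $\xi_i$ with $i$ in the \emph{cell} $[z,z+1.1h)$.

Let $\gamma_z=2M\,\E(\hat Wb_z)/\sqrt{E_N}$. Then $|\gamma_z|\le C$, and $\gamma_z=0$ unless $-2h\le z\le N+h$. For $i\le N$, the covariance of $1_{B_i}\circ T^i$ and $1_{B_N}\circ T^k$ equals $m_N-m_im_N$ if $i=k$, and it is always at least $-\min\{m_im_N,\psi(|i-k|)\}$. By \eqref{tail} the negative terms add up to $O(\ell_Nm_NE_N)=o(E_N)$. Thus, uniformly in $z$,
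\[
\gamma_z\ge\frac{m_N}{E_N}\,\big|[z,z+h)\cap[1,N]\big|-\frac CM-o(1).
\]
For at least $N/2$ values of $z$ we have $[z,z+5h)\subset[1,N]$. Fixing $M$ large in terms of $c_0$, we conclude that
\begin{equation}\label{gamma}
\sum_z\gamma_z\gamma_{z+2h}\gamma_{z+4h}\ge cN .
\end{equation}

\emph{The perturbation.} Let $\zeta_i$ be independent Bernoulli variables of mean $1/h$. Call $z$ \emph{marked} if $\zeta_z=1$ and $\zeta_{z+1}=\dots=\zeta_{z+6h-1}=0$. This event has probability $\pi\ge c/N$, and the intervals $[z,z+6h)$ with $z$ marked are disjoint.

Fix a sign. Given the marks, change the law of the $\xi_i$ on each of these intervals, independently, to the law with density
\[
1\pm\tfrac12\,b_zb_{z+2h}b_{z+4h}.
\]
Apply $F$ to the new sequence, and call the resulting law $\nu'$. It is again a block factor. Indeed, attach to each site an independent triple consisting of $\xi_i$, $\zeta_i$ and a sample of the tilted law. Then the digit $x_i$ depends only on the triples at the sites in $(i-6h,i+d+6h)$. This proves (a) for $n>h/2$.

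The cells occurring in the densities are separated by gaps of at least $0.9h$. So a window of at most $h/2$ digits depends on at most one cell. Two such windows miss one of the three cells of each density, and integration over that cell turns the density into $1$. Hence their joint law is the same under $\nu'$ as under $\nu$. This proves (a) and (b) for $n\le h/2$. A window of $n>h/2$ digits involves at most $5n/h$ densities, each with values in $[\frac12,\frac32]$. So $\nu'$ is admissible with exponent $\eps+5/h$, which is less than $1/200$ for large $N$.

Only boundedly many densities affect $\hat W$, so $\E_{\nu'}\hat W^4\le CE_N^2$. To compute the third moment, expand $\hat W^3$ and the product of the densities. Each summand of $\hat W$ depends on an interval of $O(\log N)$ variables $\xi_i$. A term vanishes unless each of its cells is met by one of its three summands. So terms involving two or more marks vanish, and a non-zero term with one mark factors over the three cells. This gives
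\[
\E_{\nu'}\hat W^3=\E_\nu\hat W^3\pm3\pi(2M)^{-3}E_N^{3/2}\sum_z\gamma_z\gamma_{z+2h}\gamma_{z+4h}.
\]
By \eqref{gamma} we can choose the sign so that $|\E_{\nu'}\hat W^3|\ge cE_N^{3/2}$.

\emph{The limit.} Start from Lebesgue measure and repeat this step with rapidly increasing $N_1,N_2,\dots$, where $N_{j+1}>100N_j$. After step $j$ the law of $2N_j$ consecutive digits no longer changes. So the laws converge to an admissible law $\mu$.

At the step with $N=N_j$ we have $\mu(\hat B_k)=\nu(\hat B_k)$ for $k\le N$. Hence the ball about $p$ of $\nu$-measure $m_k$ has $\mu$-measure $m_k+O(k^{-9})$. As concentric balls are nested, $\hat B_k$ differs from the ball of $\mu$-measure $m_k$ by a set of $\mu$-measure $O(k^{-9})$. Thus $\|S_N-E_N-\hat W\|_{L^4(\mu)}\le C$.

Along the sequence $N_j$, the variables $(S_N-E_N)/\sqrt{E_N}$ are therefore centred and bounded in $L^4(\mu)$, and their third moments stay away from zero. Any subsequential limit is non-degenerate and not Gaussian. The convergence of types theorem finishes the proof. \qed

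\subsection{Exceptional centres}

For general measures, the CLT need not hold at every centre with thin annuli, even in the critical case. In particular (Q) cannot be dropped from Theorem~\ref{main}.

\begin{prop}
There are a system on a compact metric space satisfying (M) and a point $p$ with thin annuli such that, for $\mu(B_n)=1/n$, the variables $(S_n-E_n)/a_n$ are uniformly bounded below.
\end{prop}

\pf Let $T$ be the shift on sequences $(x_i)_{i\ge0}$ in $[0,1]$, with $d(x,y)=\sup_i2^{-i}|x_i-y_i|$, and let $p=(0,0,\dots)$. Let $\mu$ be the stationary law of a concatenation of independent runs. Each run is a uniform variable $U\in(0,1)$ repeated $L(U)=1+\lfloor3\log_2(1/U)\rfloor$ times. The run length is geometric, so the runs start at the points of a Bernoulli process. The process regenerates at these points, and (M) follows.

The density of $x_0$ is proportional to $L$, so an interval of length $\eps$ has probability $O(\eps^{1/2})$. If $r\le2\sqrt\eps$, the event $|d(x,p)-r|\le\eps$ forces $x_0\le3\sqrt\eps$. Otherwise it forces $|x_i-2^ir|\le2^i\eps$ for some $i$ with $2^i\le\eps^{-1/2}$. In both cases it has measure $O(\eps^{1/4})$, which gives (A) with $\beta=1$.

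Let $r$ be small and $t=\lceil\log_2(1/r)\rceil$. We have $\mu(B(p,r))\le\mu(x_0\le r)\le Crt$. The event $x_0=\dots=x_{2t}\le r$ has measure at least $crt$, and on it $T^jx\in B(p,r)$ for $0\le j\le t$. Hence $\mu(B_{k-j}\cap T^{-j}B_k)\ge c/k$ for $j\le c\log k$ and large $k$. The derivation of \eqref{an} did not use (Q), so $a_n^2\ge c\log^2n$ for large $n$. Since $S_n\ge0$, the claim follows. \qed

\section{Discussion.}

Theorems~\ref{smooth} and~\ref{typical} answer the question of \cite{HNVZ} for exponentially mixing diffeomorphisms in two cases: for smooth measures at every centre, and for arbitrary measures in the plane at almost every centre. Several points are not settled here. We give no rate of convergence. We have not proved (AI) for singular SRB measures, so for these we obtain only the slowly varying range. For singular measures outside the plane, thin annuli remain a hypothesis. Finally, Theorem~\ref{sharp} concerns one centre, and we have not shown that the CLT can fail on a set of centres of positive measure.

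\section{Appendices}

\subsection{Assumption (Q) at every centre}

\begin{lemma}\label{cluster}
In the setting of Theorem~\ref{smooth}, (Q) holds for all shrinking balls about any point $p$.
\end{lemma}

\pf Let $D=\dim X$ and use normal coordinates with $p=0$. Let $B=B(p,r)$ with $r$ small, and let $t=\log(1/r)$. Choose $L\ge2$ so that $L^k$ bounds the Lipschitz constant of $T^k$ and the $\alpha$-H\"older constant of its derivative, also when these are read in the coordinates. Define $K_0$ and $\lambda$ by $\theta^{K_0}=e^{-(D+2)}$ and $3\lambda(K_0+1)=\alpha/4$. Fix a positive integer $b\ge\lambda^{-1}\log L$, and then a sufficiently small $c_1\in(0,1)$.

Let $q\ge1$ be the least integer with $B\cap T^{-q}B\ne\emptyset$. We claim that
\begin{equation}\label{escape}
\mu(B\cap T^{-k}B)\le Ce^{-\lambda k}\mu(B)\qquad\text{for }bq\le k\le c_1t .
\end{equation}
This implies the lemma. Indeed, let $N$ count the visits to $B$ at times in $[0,c_1t]$. A point of $B$ with $N>s\ge b$ returns at some time $k\in[sq,c_1t]$. So $\mu(B\cap\{N>s\})\le Ce^{-\lambda s}\mu(B)$, and $\int_BN^3d\mu\le C\mu(B)$. Now use \eqref{palm} and $\ell_n\asymp\log(1/r_n)$.

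To prove \eqref{escape} we may assume $q\le c_1t$. Put $g=T^q$, $A=Dg(0)$ and $\rho=r^{1/(1+\alpha)}\ge r^{1-\alpha/2}$. Since $|g(0)|\le2L^qr$,
\begin{equation}\label{affine}
|g(x)-Ax|\le3L^qr\qquad(|x|\le\rho).
\end{equation}

We first show that $A$ has spectral radius at least $e^{2\lambda q}$. If not, unitary triangularization gives
\[
\|A^j\|\le\sum_{i<D}\binom ji(2L^q)^ie^{2\lambda qj}\le CL^{Dq}e^{3\lambda qj}.
\]
By \eqref{affine} and induction on $j$, for $x\in B$ and $qj\le(K_0+1)t$ we get
\[
|g^jx|\le C(j+1)L^{(D+1)q}e^{3\lambda qj}r\le Ct\,r^{1-\alpha/4-c_1(D+1)\log L}\le\rho .
\]
So $T^mB\subset B(p,\rho)$ for some $m\ge K_0t$. Apply (M) at time $m$ to a bump function supported in $B$ and a fixed non-negative function, not identically zero, which vanishes near $p$. This gives $cr^D\le Cr^{-1}\theta^{K_0t}=Cr^{D+1}$, which is false for small $r$.

Now let $bq\le k\le c_1t$ and $j=\lceil k/q\rceil$, so that $k\le jq<k+q\le2c_1t$. For $x\in B$ and $i\le j$ we have $|g^ix|\le5L^{qi}r$. Summing the errors of linearization, we get for $x,y\in B$
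\[
|g^jx-g^jy-A^j(x-y)|\le CjL^{6c_1t}r^{1+\alpha}\le r .
\]
If $x,y\in B\cap T^{-k}B$, then also $|g^jx-g^jy|\le CL^qr$. Hence $|A^j(x-y)|\le Ce^{\lambda k}r$. But $\|A^j\|\ge e^{2\lambda k}$. So $B\cap T^{-k}B$ lies in a slab of width $Ce^{-\lambda k}r$, normal to the top singular direction of $A^j$. This proves \eqref{escape}. \qed

\subsection{Past and future in a small cube}

The next lemma says that, inside an exponentially small cube, the past and the future are almost independent. Matching orbits in Pesin charts at such scales, and then using exponential mixing, is the strategy of Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKR}. We give a direct proof of the statement we need.

We use the Oseledets--Pesin reduction theorem together with the tempering lemma \cite[\S S.2]{KM}. Let $\mu$ be ergodic, with $D_u$ positive Lyapunov exponents counted with multiplicity. For every small $\delta>0$ there are, on an invariant set of full measure, a measurable function $l\ge1$ and measurable linear isomorphisms $L_x:\R^{D_u}\times\R^{D-D_u}\to T_xX$ such that
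\begin{gather*}
\|L_x^{\pm1}\|\le l(x),\qquad l(T^{\pm1}x)\le e^\delta l(x),\\
L_{Tx}^{-1}\,D_xT\,L_x=\diag(A_x,C_x),\qquad\|A_x^{-1}\|\le e^{-\delta},\qquad\|C_x\|\le e^\delta ,
\end{gather*}
and the matrices $A_x^{\pm1}$, $C_x^{\pm1}$ are uniformly bounded.

\begin{lemma}\label{product}
Let $T,\mu$ be as in Theorem~\ref{smooth} and let $\eps>0$. Let $F_n,G_n$ be measurable functions bounded by $1$. Suppose that $|F_n(x)-F_n(x')|\to0$ uniformly over pairs with $d(T^kx,T^kx')\le e^{-\eps n}$ for $-n\le k\le0$. Suppose the same of $G_n$, with $0\le k\le n$.

Then for every $\eta>0$ there are functions $\tilde F_n,\tilde G_n$, bounded by $1$ and of norm $O(e^{2\eps n})$, such that $\Cov(\tilde F_n,G_n)$ and $\Cov(F_n,\tilde G_n)$ are within $\eta$ of $\Cov(F_n,G_n)$ for all large $n$.
\end{lemma}

\pf It suffices to obtain an error $O(\eta)$ for small $\eta$. The constants in $O(\eta)$ will not depend on $\eta$, and $n$ is always large in terms of all other choices. Fix a small $\delta\le\alpha\eps/100$.

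\emph{Cubes.} By Lusin's theorem there is a compact set $\Gamma$ with $\mu(\Gamma)>1-\eta$ on which $l$ is bounded and $L_x$ is continuous. Discarding an arbitrarily small measure, we may assume that $\Gamma$ is a finite disjoint union of small compact sets. Near each of them use a translate of the chart $L_{x_0}^{-1}\exp_{x_0}^{-1}$, with $x_0$ in that set. We obtain smooth coordinates $\kappa=(u,s)$ on a neighbourhood of $\Gamma$ with
\begin{equation}\label{kappa}
\|D_x\kappa\circ L_x-\mathrm{Id}\|\le\eta\qquad(x\in\Gamma).
\end{equation}
Let $\rho=e^{-2\eps n}$, and let $Q$ range over the grid cubes of side $\rho$, in these coordinates, which meet $\Gamma$. Define a measure of mass at most $1$ on $X\times X$ by
\[
\lambda=\sum_Q\mu(Q)^{-1}\,\mu|_Q\times\mu|_Q .
\]
Let $\Gamma_n=\Gamma\cap T^n\Gamma\cap T^{-n}\Gamma$.

\emph{Joining a past to a future.} Let $x,y\in\Gamma_n$ lie in the same cube. Put $w_k=T^kx$ for $-n\le k<0$ and $w_k=T^ky$ for $0\le k\le n$. Near $w_k$ use the chart $z\mapsto\exp_{w_k}(e^{\delta k}L_{w_k}z)$, except that for $k\in\{-n,0,n\}$ we use $z\mapsto\kappa^{-1}(\kappa(w_k)+e^{\delta k}z)$. On the ball $|z|\le e^{-1.5\eps n}$, the map $T$ from chart $k$ to chart $k+1$ has the form
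\[
z\mapsto\diag(A_k,C_k)z+h_k(z),\qquad A_k=e^{-\delta}A_{w_k},\quad C_k=e^{-\delta}C_{w_k}.
\]
Here $\|A_k^{-1}\|\le1$ and $\|C_k\|\le1$. We have $h_{-1}(0)=\kappa(x)-\kappa(y)$, and $h_k(0)=0$ for $k\ne-1$. Let $\eta_k=\sup\|Dh_k\|$. By \eqref{kappa}, $\eta_k=O(\eta)$ for $k\in\{-n,-1,0,n-1\}$. For the other $k$, H\"older continuity of $DT$ gives $\eta_k\le C_\Gamma e^{(4\delta-1.5\alpha\eps)n}$. Hence $\sum_k\eta_k=O(\eta)$.

An orbit $z_k=(u_k,s_k)$ in these charts with $u_n=0$ and $s_{-n}=0$ is the same thing as a solution of
\[
u_k=-\sum_{j=k}^{n-1}A_k^{-1}\cdots A_j^{-1}h_j^u(z_j),\qquad s_k=\sum_{j=-n}^{k-1}C_{k-1}\cdots C_{j+1}h_j^s(z_j).
\]
The right sides define a contraction of ratio $O(\eta)$, in the supremum norm, on sequences bounded by $e^{-1.5\eps n}$. It sends the zero sequence to a sequence of size $O(\rho)$ whose term at time $0$ is $(0,s(x)-s(y))$. So there is a unique solution. Let $[x,y]\in X$ be its point at time $0$. Then
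\begin{equation}\label{bracket}
\kappa([x,y])=(u(y),s(x))+O(\eta\rho),
\end{equation}
and the orbit of $[x,y]$ stays within $e^{-1.9\eps n}$ of that of $x$ on $[-n,0]$, and of that of $y$ on $[0,n]$.

Put $\Psi(z)=(u(T^nz),s(T^{-n}z))$. The uniqueness just proved shows that $[x,y]$ is the only point $z$ with
\begin{equation}\label{unique}
\Psi(z)=(u(T^ny),s(T^{-n}x)),\qquad d(T^kz,w_k)\le e^{-1.6\eps n}\quad(|k|\le n).
\end{equation}
In particular $[x,x]=x$.

\emph{The exchange map.} Put $\Theta(x,y)=([x,y],[y,x])$. This map is injective. Indeed, if $\Theta(x',y')=\Theta(x,y)$, then $x'$ satisfies \eqref{unique} for the pair $(x,x)$. So $x'=x$, and likewise $y'=y$.

We next compute $J(z)=|\det D_z\Psi|$ at $z=[x,y]$, in the coordinates $\kappa$. By downward induction from $k=n$ to $k=0$, the derivative of $u_n$ with respect to $z_k$ has the block form $M_k(\mathrm{Id}\ \ V_k)$. Here $M_n=\mathrm{Id}$, $V_n=0$ and
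\[
M_k=M_{k+1}(A_k+O(\eta_k)),\qquad V_k=(A_k+O(\eta_k))^{-1}(V_{k+1}C_k+O(\eta_k)).
\]
Since $\|A_k^{-1}\|,\|C_k\|\le1$, we get $\|V_0\|=O(\eta)$ and $\det M_0=(1+O(\eta))\prod_{k\ge0}\det A_k$. The same argument for the inverse maps shows that the derivative of $s_{-n}$ with respect to $z_0$ is $M'(V'\ \ \mathrm{Id})$, with $\|V'\|=O(\eta)$ and $\det M'=(1+O(\eta))\prod_{k<0}\det C_k^{-1}$. Therefore
\[
J([x,y])=(1+O(\eta))\,J_n^-(x)\,J_n^+(y)
\]
for certain positive functions $J_n^\pm$ of one variable. By the inverse function theorem and \eqref{unique}, $\Theta$ is locally the restriction of a $C^1$ diffeomorphism. Its Jacobian is
\[
\frac{J([x,x])\,J([y,y])}{J([x,y])\,J([y,x])}=1+O(\eta).
\]

\emph{Conclusion.} Let $\mathcal G$ be the set of pairs $x,y\in\Gamma_n$ which lie in the same cube $Q$, at coordinate distance at least $C\eta\rho$ from its boundary. Then $\lambda(\mathcal G)\ge1-O(\eta)$. By \eqref{bracket}, $\Theta$ sends such pairs into $Q\times Q$. The density of $\mu$ is constant on each cube up to a factor $1+o(1)$. So $\Theta_*(\lambda|_{\mathcal G})$ has density $1+O(\eta)$ with respect to $\lambda$ on $\Theta(\mathcal G)$, and hence differs from $\lambda$ by $O(\eta)$ in total variation. It follows that
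\[
\E(F_nG_n)=\int_{\mathcal G}(F_nG_n)([x,y])\,d\lambda+O(\eta)=\int F_n(x)G_n(y)\,d\lambda+O(\eta)+o(1).
\]
The last integral equals both $\E(F_n^*G_n)$ and $\E(F_nG_n^*)$, where $F^*$ is the average of $F$ on each cube $Q$ and zero elsewhere. Moreover $\E F_n^*=\E F_n+O(\eta)$, and likewise for $G_n$. Finally, multiply $F_n^*$ and $G_n^*$ on each cube by a cutoff which vanishes on its boundary and equals $1$ at coordinate distance at least $\eta\rho$ from it. This changes them by $O(\eta)$ in $L^1$ and gives functions of norm at most $C_\eta/\rho$. \qed

\subsection{Typical centres}

We assume the hypotheses of Theorem~\ref{typical}. Let $L\ge2$ be a Lipschitz constant of $T$, and let $\omega(r)=\sup_x\mu(B(x,r))$. Since $X$ is compact and $\mu$ is non-atomic, $\omega(r)\to0$ as $r\to0$.

\begin{lemma}\label{frostman}
There is $\gamma\in(0,1]$ such that $\omega(e^{-t})\le Ce^{-ct^\gamma}$ for $t\ge0$.
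\end{lemma}

\pf Let $\rho$ be small. Choose $k=O(\log(1/\rho))$ so that the bound in (M) is at most $\rho^2$ for functions of norm $3/\rho$. There is $A\ge2$, independent of $\rho$, with $L^k\rho^A\le\rho/2$. Take bump functions equal to $1$ on the balls of radius $\rho/2$ about $x$ and $T^kx$, and supported in the balls of radius $\rho$. Then (M) gives $\omega(\rho^A)\le\omega(\rho)^2+\rho^2$. So $\tilde\omega(\rho)=\omega(\rho)+2\rho$ satisfies $\tilde\omega(\rho^A)\le\tilde\omega(\rho)^2$. Iterate from a radius at which $\tilde\omega\le\frac12$, and take $\gamma=\log2/\log A$. \qed

The maximal function argument in the next proof is due to Collet \cite{Collet}, and is also used in \cite{HNVZ}.

\begin{lemma}\label{returns}
For a.e.\ $p$, every $s>0$ and all sufficiently small $r$, the ball $B=B(p,r)$ satisfies $\mu(B)\ge r^{D+1}$ and
\[
\mu\Big(B\cap\bigcup_{1\le k\le|\log r|^s}T^{-k}B\Big)\le|\log r|^{-s}\mu(B).
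\]
\end{lemma}

\pf The points $p$ with $\mu(B(p,2^{-j}))<2^{-j(D+1/2)}$ form a set of measure $O(2^{-j/2})$. The Borel--Cantelli lemma gives the first assertion.

Take a maximal $\rho$-separated subset of $X$. About each of its $O(\rho^{-D})$ points, take a bump function equal to $1$ up to radius $2\rho$ and to $0$ beyond radius $3\rho$. The supports have bounded overlap, so (M) gives
\begin{equation}\label{recur}
\mu\{x:d(T^kx,x)\le\rho\}\le C\omega(3\rho)+C\rho^{-D-2}\theta^k .
\end{equation}
Fix a small $\eps>0$. For $\rho=e^{-\eps k}$ the right side is summable, by Lemma~\ref{frostman}. So for a.e.\ $p$ we have $d(T^kp,p)>e^{-\eps k}$ for all large $k$, and in particular $p$ is not periodic. If $B\cap T^{-k}B\ne\emptyset$, then $d(T^kp,p)\le2L^kr$. For small $r$ this forces $k\ge c_1|\log r|$, where $c_1=1/(2\log L+2\eps)$.

Fix a positive integer $s$. Let $G_j$ be the set of $x$ with $d(T^kx,x)\le2e^{-j}$ for some $k\in[c_1j,(j+1)^s]$. By \eqref{recur} with $\rho=e^{-\eps c_1j}$, the measure $\mu(G_j)$ decays faster than any power of $j$. The centred maximal inequality, which follows from the Besicovitch covering theorem, gives
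\[
\mu\Big\{p:\sup_r\frac{\mu(G_j\cap B(p,r))}{\mu(B(p,r))}>(j+1)^{-s}\Big\}\le C(j+1)^s\mu(G_j).
\]
So a.e.\ $p$ lies in only finitely many of these sets. For large $j$ and $e^{-j-1}<r\le e^{-j}$, the set in the statement is contained in $G_j\cap B$. \qed

\begin{lemma}\label{annuli}
If $X\subset\R^2$, then a.e.\ $p$ has thin annuli.
\end{lemma}

\pf Let $t$ be a large integer and $\eps=e^{-t}$. Consider two annuli of width $2\eps$ and bounded radii, whose centres are at least $\eps^{1/2}$ apart. Subtracting the equations of the two circles shows that their intersection lies in a strip of width $O(\eps^{1/2})$. The part of either annulus in such a strip is covered by two discs of radius $O(\eps^{1/4})$. So the intersection has measure at most $2w$, where $w=\omega(C\eps^{1/4})\le Ce^{-ct^\gamma}$.

Call $p\in X$ bad if some annulus of width $2\eps$ about $p$ has measure greater than $w^{1/3}$. Suppose there were $M=\lceil2w^{-1/3}\rceil$ bad points at mutual distances at least $\eps^{1/2}$. The union of their annuli would have measure at least $Mw^{1/3}-M^2w>1$, which is impossible. So the bad points are covered by fewer than $M$ balls of radius $\eps^{1/2}$, of total measure at most $3w^{2/3}$. This is summable in $t$, and the Borel--Cantelli lemma gives (A) with $\beta=\gamma$ at a.e.\ $p$. \qed

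\end{document}
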